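\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Lem}[Pro]{Lemma}
\newtheorem{Cor}[Pro]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Pro]{Remark}

\newcommand{\Cl}{\mathit{Cl}}
\newcommand{\Eff}{\mathit{Eff}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\chr}{\operatorname{char}}

\title{Clusters with a fixed Enriques diagram: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_{r-1}$ be the variety of ordered clusters of $r$ points on a
smooth projective surface. Ro\'e's theorem says that the sets $\Cl(\D)$
of clusters with Enriques diagram $\D$ are locally closed, and that they
need not stratify $X_{r-1}$. We obtain the first assertion in a few
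lines, by reading the entries of the inverse proximity matrix as
multiplicities. We obtain the second from one explicit curve in $X_6$,
by hand, on every surface and in every characteristic. Smoothness,
irreducibility, dimension and the main adjacency criteria follow from a
short induction.
\end{abstract}

\section*{Introduction}

Kleiman's iterated blowing-ups \cite{Kle81}, devised for multiple-point
formulas, attach to a smooth projective surface $S$ a variety $X_{r-1}$
whose points are the ordered clusters of $r$ points of $S$ (see also
\cite{Har88}). Ro\'e \cite{Roe04} divided this variety into the sets
$\Cl(\D)$ of clusters with a given ordered Enriques diagram $\D$. His
main results are these.
\begin{itemize}
\item[(A)] $\Cl(\D)$ is locally closed in $X_{r-1}$.
\item[(B)] It is smooth and irreducible of dimension $\dim\D$. It is
  open in the set $\Eff(\D)$ where the virtual exceptional divisors of
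  $\D$ are effective, and $\Eff(\D)$ is closed.
\item[(C)] Let $P$, $P'$ be the proximity matrices of $\D$, $\D'$. The
  inclusion $\Cl(\D')\subset\overline{\Cl(\D)}$ requires
  ${P'}^{-1}P\ge0$. The converse holds if $\D$ is \emph{prime}, a
  property which can be tested numerically and which all unibranched
  diagrams have.
\item[(D)] The sets $\Cl(\D)$ are not a stratification in general: the
  closure of one can meet another without containing it.
\end{itemize}
Kleiman and Piene \cite[\S3]{KP11} extended (A) and the first half of
(B) to families of surfaces, by representing a functor of strict
sequences of points. Liu \cite{Liu00} has another construction of these
varieties. For applications see \cite{AR05} and \cite{Tran26}.

In \cite{Roe04}, (A) is reached through the sets $\Eff(\D)$, the
semicontinuity theorem for cohomology, and a study of the inclusions
among the $\Eff(\D)$. Our proof uses none of these, and no induction or
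functor either. The entries of $P^{-1}$ are multiplicities of curves
moving in a family, so $\Cl(\D)$ is a level set of semicontinuous
functions.

For (B) we add one point at a time. That idea is not new; see
\cite[2.5, 2.6]{Roe04} and \cite[\S3]{KP11}. We arrange the induction so
that it needs no previous result, and we get (C) from it by counting
equations and by noting that $\Eff(\D)$ is smooth in the unibranched
case. This replaces the analysis of common components in
\cite[2.10, 2.19, 2.20]{Roe04}.

The argument for (D) in \cite[\S3]{Roe04} is a computation with Macaulay
in fourteen variables, for $S=\PP^2$. We keep Ro\'e's plan of comparing
two diagrams with seven vertices and equal dimension. We take a
different pair, for which the computation comes down to the identity
$(t^2+tx+x^2)(t-x)=t^3-x^3$. The change of pair also repairs an error in
the last step of the original argument (Remark \ref{old}).

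Section \ref{pre} fixes the notation and lists the standard facts we
use; no result of \cite{Roe04} is among them. Section \ref{fix} contains
(A), (B) and (C), and section \ref{front} contains (D). We do not revisit
the more special sufficient conditions for adjacency in \cite{Roe04},
nor the applications in its last two sections. References to that paper
are to its arXiv version.

\section{Preliminaries}
\label{pre}

Throughout, $S$ is a smooth irreducible projective surface over an
algebraically closed field $k$. Locally closed sets carry their reduced
structure, and inequalities between matrices are meant entry by entry.

An \emph{ordered cluster} is a sequence $K=(p_1,\dots,p_r)$ with
$p_i\in S_{i-1}$, where $S_0=S$ and $S_i$ is the blowing-up of $S_{i-1}$
at $p_i$. Put $S_K=S_r$. On each $S_i$ with $i\ge j$, we write $E_j$ for
the total transform and $\tilde E_j$ for the strict transform of the
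exceptional curve of $p_j$. The $\tilde E_j$ are smooth irreducible
curves which meet transversally, no three at a point. Let
\[
 J_i(K)=\{\,j<i \mid p_i\in\tilde E_j\subset S_{i-1}\,\}.
\]
The point $p_i$ is \emph{proximate} to $p_j$ if $j\in J_i(K)$, and it is
a \emph{root} if $J_i(K)$ is empty. See \cite{Cas00} for this material.

An \emph{ordered Enriques diagram} $\D$ with $r$ vertices can be given
by its proximities \cite[\S2]{KP11}. It is then a sequence of sets
$J_i\subset\{1,\dots,i-1\}$, $1\le i\le r$, each with at most two
elements, subject to one rule:
\begin{equation}
\label{rule}
 \text{if $J_i=\{j,l\}$ with $j<l$, then $j\in J_l$, and
       $J_h\ne J_i$ for all $h\ne i$.}
\end{equation}
The diagram of $K$ is $(J_1(K),\dots,J_r(K))$. The \emph{dimension} of
$\D$ is $\dim\D=\sum_i(2-|J_i|)$. Its \emph{proximity matrix} $P$ has
$1$ on the diagonal, $-1$ in position $(i,j)$ if $j\in J_i$, and $0$
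elsewhere. This matrix is invertible and determines $\D$.

For any cluster $K$ of $r$ points, the \emph{virtual exceptional
divisors} of $\D$ on $S_K$ are
\[
 E_j^{\D}=E_j-\sum_{i\,:\,j\in J_i}E_i,
 \qquad\text{that is,}\qquad
 (E_1^{\D},\dots,E_r^{\D})=(E_1,\dots,E_r)P.
\]
Since the curves $\tilde E_j$ are smooth at every stage,
\begin{equation}
\label{strict}
 E_j^{\D}=\tilde E_j \text{ for all $j$, if $K$ has diagram $\D$.}
\end{equation}

We next recall Kleiman's construction \cite{Kle81}, \cite{Har88}. Start
with $X_{-1}=\Spec k$ and $\psi_0:X_0=S\to X_{-1}$. For $i\ge1$, let
$X_i$ be the blowing-up of the diagonal in
$X_{i-1}\times_{X_{i-2}}X_{i-1}$, the product being formed with
$\psi_{i-1}$. Let $F_i$ be the exceptional divisor and
$\psi_i,\pi_i:X_i\to X_{i-1}$ the two projections. Thus
\begin{equation}
\label{diag}
 \psi_{i-1}\circ\pi_i=\psi_{i-1}\circ\psi_i,
 \qquad \pi_i|_{F_i}=\psi_i|_{F_i}.
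\end{equation}
Blowing up a section of a smooth family gives a smooth family, and
commutes with base change. Hence $\psi_i$ is smooth, the points of
$X_{i-1}$ are the ordered clusters $K$ of $i$ points, and
$\psi_i^{-1}(K)=S_K$, a point $p\in S_K$ standing for the cluster
$(K,p)$. On this fibre $\pi_i$ is the last blowing-up. For $j\le i$, the
pullback of $F_j$ to $X_i$ through the maps $\pi$, again written $F_j$,
cuts out $E_j$ on every fibre. For the same reason, choosing and blowing
up $r$ sections in succession, starting from $S\times T\to T$, defines a
morphism $T\to X_{r-1}$.

For $T\subset X_{i-1}$ we put $S_T=\psi_i^{-1}(T)$. A \emph{relative
divisor} on $S_T$ will mean an effective Cartier divisor containing no
fibre.

\section{Clusters with a given diagram}
\label{fix}

Fix an ordered Enriques diagram $\D$ with $r$ vertices and proximity
matrix $P$. Let $\Cl(\D)\subset X_{r-1}$ be the set of clusters with
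diagram $\D$.

\begin{Pro}
\label{main}
The entries $q_{ij}(K)$ of the inverse of the proximity matrix of $K$
are upper semicontinuous functions of $K\in X_{r-1}$. Consequently
$\Cl(\D)$ is locally closed.
\end{Pro}

\begin{proof}
By \eqref{strict}, $E_j=\sum_i q_{ij}(K)\tilde E_i$ on $S_K$. So
$q_{ij}$ is constant for $i\le j$, and for $i>j$ it is the multiplicity
at $p_i$ of the divisor $E_j$ on $S_{i-1}$. This divisor is the
restriction of $F_j\subset X_{i-1}$ to the fibre through the point
$(p_1,\dots,p_i)$. Thus $q_{ij}(K)\ge m$ means that the Taylor
coefficients of order less than $m$, along the fibres, of a local
equation of $F_j$ vanish at $(p_1,\dots,p_i)$. These coefficients are
regular functions because $\psi_{i-1}$ is smooth, so the condition is
closed. Finally, writing $P^{-1}=(c_{ij})$,
\[
 \Cl(\D)=\{q_{ij}\ge c_{ij}\text{ for all }i,j\}\cap
         \{q_{ij}\le c_{ij}\text{ for all }i,j\}
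\]
is the intersection of a closed set and an open set.
\end{proof}

This proves (A). We turn to (B). Let $\Eff(\D)\subset X_{r-1}$ be the
set of clusters for which all the $E_j^{\D}$ are effective. A breve will
denote removal of the last point or vertex, and $J=J_r$. Inductions
start at $r=0$, where $\Cl(\D)=\Eff(\D)=X_{-1}$ is a point.

\begin{Lem}
\label{eff}
The set $T=\Eff(\D)$ is closed, and there are relative divisors
$G_1,\dots,G_r$ on $S_T$ which cut out $E_1^{\D},\dots,E_r^{\D}$ on
every fibre. If $\breve T$ and $\breve G_j$ are the corresponding
objects for $\breve\D$, then, as sets,
\begin{equation}
\label{tower}
 T=S_{\breve T}\cap\bigcap_{j\in J}\breve G_j .
\end{equation}
\end{Lem}

\begin{proof}
We use induction on $r$. For $j<r$, the divisor $E_j^{\D}$ is the
pullback of $E_j^{\breve\D}$, with $E_r$ subtracted when $j\in J$. So it
is effective exactly when $E_j^{\breve\D}$ is effective and, if
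$j\in J$, passes through $p_r$. This proves \eqref{tower}, and hence $T$
is closed.

By \eqref{diag}, $\pi_r$ maps $S_T$ to $S_{\breve T}$, and its
restriction to the divisor $G_r=F_r|_{S_T}$ factors through $T$. For
$j\in J$ the local equations of $\breve G_j$ vanish on $T$, so their
pullbacks are divisible by the equation of $G_r$. We may therefore take
$G_j=\pi_r^*\breve G_j-G_r$ for $j\in J$, and $G_j=\pi_r^*\breve G_j$
for the other $j<r$.
\end{proof}

\begin{Pro}
\label{smooth}
The set $\Cl(\D)$ is open in $\Eff(\D)$. It is nonempty, smooth and
irreducible, and has dimension $\dim\D$.
\end{Pro}

\begin{proof}
Assume this for $U=\Cl(\breve\D)$. Over $U$ the fibres of $\breve G_j$
are the curves $\tilde E_j$, by \eqref{strict}. Let $Z$ be the
scheme-theoretic intersection of $S_U$ with the $\breve G_j$, $j\in J$.
By the definition of proximity,
\[
 \Cl(\D)=Z\setminus\bigcup_{j\notin J}\breve G_j ,
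\]
and this is open in $\Eff(\D)$ by \eqref{tower}.

The fibre of $Z$ over $\breve K\in U$ is $S_{\breve K}$ if
$J=\emptyset$, and $\tilde E_j$ if $J=\{j\}$. If $J=\{j,l\}$ it is one
reduced point, since \eqref{rule} and \eqref{strict} give
$\tilde E_j\cdot\tilde E_l=1$ (recall that $E_a\cdot E_b=-\delta_{ab}$).
In each case the $|J|$ equations of $Z$ have independent differentials
along the fibres of $S_U\to U$. So $Z\to U$ is smooth and surjective,
with irreducible fibres of dimension $2-|J|$. As smooth maps are open,
$Z$ is smooth and irreducible of dimension $\dim\D$. Its open subset
$\Cl(\D)$ is nonempty, because no $\tilde E_j$ with $j\notin J$ contains
a fibre of $Z$.
\end{proof}

\subsection{Adjacencies}

Let $\D'$ be a diagram with $r$ vertices and proximity matrix $P'$. For
$K\in\Cl(\D')$, \eqref{strict} gives
$(E_1^{\D},\dots,E_r^{\D})=(\tilde E_1,\dots,\tilde E_r){P'}^{-1}P$.
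Since $\Eff(\D)$ is closed, we get
\begin{equation}
\label{union}
 \overline{\Cl(\D)}\ \subset\ \Eff(\D)=
 \bigcup_{{P'}^{-1}P\ge0}\Cl(\D').
\end{equation}
Following Ro\'e, call $\D$ \emph{prime} if this inclusion is an
equality. Thus ${P'}^{-1}P\ge0$ is necessary for
$\Cl(\D')\subset\overline{\Cl(\D)}$, and it is sufficient when $\D$ is
prime. We shall also use that the boundary of an irreducible variety has
smaller dimension, so that
\begin{equation}
\label{drop}
 \Cl(\D')\subset\overline{\Cl(\D)} \text{ and } \D'\ne\D
 \quad\Longrightarrow\quad \dim\D'<\dim\D .
\end{equation}

\begin{Cor}
These conditions are equivalent:
\begin{enumerate}
\item $\D$ is prime;
\item $\Eff(\D)$ is irreducible;
\item $\dim\D'<\dim\D$ whenever $\D'\ne\D$ and ${P'}^{-1}P\ge0$.
\end{enumerate}
\end{Cor}

\begin{proof}
By Proposition \ref{smooth}, $\overline{\Cl(\D)}$ is a component of
$\Eff(\D)$, and the other components miss $\Cl(\D)$. So 1 and 2 are
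equivalent, and they imply 3 by \eqref{drop}. By \eqref{tower},
induction and Krull's principal ideal theorem, every component of
$\Eff(\D)$ has dimension at least $\dim\breve\D+2-|J|=\dim\D$. If 3
holds, \eqref{union} shows that $\Eff(\D)\setminus\Cl(\D)$ has dimension
less than $\dim\D$, so it contains no component.
\end{proof}

A diagram is \emph{poli-unibranched} if every nonempty $J_i$ contains
$i-1$; unibranched diagrams are those among them with one root. The next
proof uses the familiar description of unibranched clusters by a tower
of smooth fibrations (compare \cite{Ran85} and \cite[5.2]{Roe04}).

\begin{Cor}
If $\D$ is poli-unibranched, then $\Eff(\D)$ is smooth and irreducible.
In particular $\D$ is prime.
\end{Cor}

\begin{proof}
By induction $\breve T=\Eff(\breve\D)$ is smooth and irreducible. Let
$\breve K\in\breve T$ and $j\in J$. The hypothesis and \eqref{rule} show,
by descending induction on $i$, that $j\in J_i$ for $j<i\le r$. So
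$E_j^{\breve\D}=E_j-E_{j+1}-\dots-E_{r-1}$. As this divisor is
effective, each of $p_{j+1},\dots,p_{r-1}$ in turn lies on the smooth
curve $\tilde E_j$, and $E_j^{\breve\D}=\tilde E_j$. If $j<r-1$, then
$J=\{j,r-1\}$ and $\tilde E_j$ meets $E_{r-1}$ transversally at one
point. The argument given for $Z\to U$ in Proposition \ref{smooth} now
applies over all of $\breve T$.
\end{proof}

\section{The sets $\Cl(\D)$ are not a stratification}
\label{front}

Consider the following two diagrams.
\[
\begin{array}{c|ccccccc}
     & J_1 & J_2 & J_3 & J_4 & J_5 & J_6 & J_7\\ \hline
 \D  & \emptyset & \emptyset & \{2\} & \{1\} & \{1,4\} & \{1,5\} & \{2,3\}\\
 \D' & \emptyset & \{1\} & \{1,2\} & \{2,3\} & \{4\} & \{5\} & \{4\}
\end{array}
\]
If $\chr k=3$, change the last entry of $\D'$ to $\{6\}$. Each diagram
has eight proximities, so each has dimension $6$. For $r>7$, append
$r-7$ roots to both.

\begin{Pro}
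\label{nostrata}
For every $S$ and every $r\ge7$, the closure $\overline{\Cl(\D)}$ meets
$\Cl(\D')$ but does not contain it.
\end{Pro}

\begin{proof}
The dimensions are equal, so \eqref{drop} excludes the inclusion. To
show that the sets meet, take first $S=\PP^2$ and $r=7$. We shall define
a morphism $t\mapsto K(t)$ from $\A^1$ to $X_6$ with $K(t)\in\Cl(\D)$
for $t\ne0$ and $K(0)\in\Cl(\D')$. The idea is that after three
blowing-ups $\tilde E_1$ appears as a cubic in an affine chart, and we
put $p_4$ at a flex of it.

Choose $\omega\in k$ with $\omega^2+\omega+1=0$, and put
\[
 \varepsilon=\omega-\omega^2,\qquad
 f=(x-\omega t)(x-\omega^2t)=x^2+tx+t^2 .
\]
Starting with $V_0=\A^2\subset\PP^2$, the table defines points
$p_i\in V_{i-1}$ and standard charts $V_i\cong\A^2$ of their
blowing-ups. The coordinates are called $(x,y)$ in every chart. The new
exceptional curve is $x=0$, except in $V_2$, where it is $y=0$.
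\[
\begin{array}{c|c|c|c}
 i & p_i & V_i\to V_{i-1} & \tilde E_1\cap V_i\text{ for }t\ne0\\ \hline
 1 & (0,0)             & (x,\ xy)               & x=0\\
 2 & (-t^3,0)          & (xy-t^3,\ y)           & xy=t^3\\
 3 & (\varepsilon t,0) & (x+\varepsilon t,\ xy) & x(x+\varepsilon t)y=t^3\\
 4 & (-\omega t,t)     & (x-\omega t,\ t-x+xy)  & fy=x^2\\
 5 & (0,0)             & (x,\ xy)               & fy=x\\
 6 & (0,0)             & (x,\ xy)               & fy=1
\end{array}
\]
The last column is obtained by substitution. In row 4 the substitution
reads
\[
 f\cdot(t-x+xy)-t^3=x\,(fy-x^2),
\]
which also shows that $p_4\in\tilde E_1$ for $t\ne0$.

We define $p_7$ by lifting the point $(\omega t,1-\omega^2)\in V_4$,
which lies over the origin of $V_3$. If $\chr k\ne3$, then
$1-\omega^2\ne0$. The point then differs from $p_5$ for every $t$, and
it lifts uniquely to $S_6$. If $\chr k=3$, then $\omega=1$, and we take
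the lift $(t,0)\in V_6$. All seven points are sections over $\A^1$, so
they define a morphism $t\mapsto K(t)$.

Let $t\ne0$. The point $p_2$ is off $E_1$, and $p_3$ lies on $E_2$ only.
In $V_3$ the curves $\tilde E_2$ and $E_3$ are the two axes. So $p_4$
lies on $\tilde E_1$ only, and $p_7$ is the point
$\tilde E_2\cap\tilde E_3$. Rows 4 and 5 show that
$p_5\in\tilde E_1\cap E_4$ and $p_6\in\tilde E_1\cap E_5$. Hence $K(t)$
has diagram $\D$.

Let $t=0$. Now $p_2\in E_1$. The axes of $V_2$ are $\tilde E_1$ and
$E_2$, those of $V_3$ are $\tilde E_2$ and $E_3$, and $p_3$, $p_4$ are
the two origins. The only exceptional curves meeting $V_4$ are
$E_4=\{x=0\}$ and $\tilde E_2=\{y=1\}$. So $p_5$ is proximate to $p_4$
only, and the same holds for $p_7=(0,1-\omega^2)$ if $\chr k\ne3$. The
chart $V_5$ misses $\tilde E_4$, so $p_6$ is proximate to $p_5$ only.
Likewise $V_6$ misses $\tilde E_5$, so if $\chr k=3$ then $p_7$ is
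proximate to $p_6$ only. Hence $K(0)$ has diagram $\D'$.

For $r>7$, append to $K(t)$ fixed distinct points of $V_0$ off the line
$y=0$. This completes the proof for $\PP^2$.

For an arbitrary $S$, take an open set $V\subset S$ and an \'etale map
$\varphi:V\to V_0$ whose image contains the origin, and choose the
appended points in $\varphi(V)$. Let $W_i\subset X_i$ be the set of
clusters whose roots lie in $V$ and have distinct images. It is open,
because the pairs $p\ne q$ with $\varphi(p)=\varphi(q)$ form a closed
subset of $V\times V$. Blowing up commutes with \'etale base change, so
$\varphi$ induces maps $\varphi_i:W_i\to X_i(\PP^2)$ which preserve
diagrams. They are \'etale morphisms, by induction on $i$. Indeed, $W_i$
is the blowing-up along the diagonal of an open subset of
$W_{i-1}\times_{W_{i-2}}W_{i-1}$, and on that subset the diagonal is the
inverse image of the diagonal under the \'etale map
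$\varphi_{i-1}\times\varphi_{i-1}$. Now $K(0)$ lifts to a cluster of
$W_{r-1}$ with diagram $\D'$. Since $\varphi_{r-1}$ is open, every
neighbourhood of this lift meets $\Cl(\D)$.
\end{proof}

\begin{Rem}
\label{old}
We explain why we have not kept the pair of \cite[3.1]{Roe04}. The
equations listed there correspond to
\begin{align*}
 \D_1&=(\emptyset,\emptyset,\{2\},\{1\},\{1,4\},\{1\},\{1,6\}),\\
 \D_2&=(\emptyset,\{1\},\{1,2\},\{3\},\{4\},\{3\},\{6\}).
\end{align*}
Two components of $\overline{\Cl(\D_1)}\cap\overline{\Cl(\D_2)}$ are
claimed to meet $\Cl(\D_2)$. In the coordinates used there they are
given by $x_4+x_6=0$ and by $y_6+x_6y_7=0$. But the first equation puts
$p_6$ on the virtual divisor $E_1^{\D_2}$ (formed on $S_5$), and the
second puts $p_7$ on $E_3^{\D_2}$ (formed on $S_6$). By \eqref{strict},
neither can hold on $\Cl(\D_2)$.

In fact, if $\chr k\ne2$, then $\overline{\Cl(\D_1)}$ does not meet
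$\Cl(\D_2)$ in that coordinate chart. For a cluster of $\Cl(\D_1)$ the
curve $\tilde E_1\subset S_3$ has equation $a+bv+uv^2=0$, where
$a=x_2\ne0$, $b=x_3$, and $E_3$ is $v=0$. For $i=4,6$, let $(u_i,v_i)$
be the image of $p_i$ in $S_3$, and let $s_i=dv/du$ be the slope defined
by $p_{i+1}$. Then
\[
 a+bv_i+u_iv_i^2=0,\qquad v_i^2+s_i(b+2u_iv_i)=0 .
\]
Suppose that such clusters tend along an arc to a cluster of
$\Cl(\D_2)$. Then $v_i\to0$, the $u_i$ and $s_i$ have nonzero limits,
and $\lim u_4\ne\lim u_6$. The equations give $b/v_i\to-2\lim u_i$ and
$a/v_i^2\to\lim u_i$. So $b^2/a\to4\lim u_i$ for both values of $i$, a
contradiction. Assertion (D) itself stands, by Proposition
\ref{nostrata}.
\end{Rem}

\end{document}
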